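\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks[1]
\newcommand{\rmin}{r_{\rm min}}
\newcommand{\ql}{q_{\ell m}}
\newcommand{\vf}{\varphi}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Two-sided frequency-domain self-force in hyperbolic scattering without exponential cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an exact frequency-domain representation of the self-force on a scalar charge scattered by a Schwarzschild black hole. The standard method of extended homogeneous solutions reaches only the interior of a scattering orbit, and it suffers from cancellations that grow exponentially with the multipole number $\ell$. We show that the step function in the variation-of-parameters formula can be replaced with a smooth function of any width, without changing the field at the particle. The modes are then homogeneous, and they give the field derivatives on both sides of the orbit. For an error-function step of relative width $\sim1/\ell$, we prove that the cancellation is at most polynomial in $\ell$ and in the orbital radius. We also prove that the Fourier integral and the normalization integrals converge exponentially, with explicit dependence on $\ell$ and the radius. The mode estimates extend to bound orbits, uniformly in eccentricity. Our treatment is analytical, and no numerical implementation is reported.
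\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hyperbolic black-hole encounters are a natural meeting point for post-Minkowskian and self-force calculations, because the self-force correction to the scatter angle carries information about the two-body dynamics at any mass ratio \cite{Damour}. Most of the methodology on the self-force side has been developed for a model in which the small body carries a scalar charge. The scatter-angle correction in this model was computed in the time domain in Ref.~\cite{BL}, and compared with amplitude calculations in Ref.~\cite{Comparison}. Whittall and Barack \cite{WB} introduced a frequency-domain method, which is considerably more precise near periapsis and has since been applied close to the transition to plunge \cite{LWB}.

Their calculation avoids the Gibbs phenomenon by using the \textit{extended homogeneous solutions} (EHS) of Barack, Ori and Sago \cite{BOS}. It has three limitations. First, a scattering orbit has no vacuum region at large radius from which to extend a solution, so only the interior limits of the field derivatives are obtained. The usual radiation-gauge approach to the gravitational problem needs both limits \cite{PMB}. Second, at a particle radius $r_p$ the low-frequency EHS modes are enhanced by roughly $(r_p/\rmin)^\ell$, where $\rmin$ is the periapsis radius, and this enhancement must cancel in the Fourier integral. This \textit{cancellation problem}, first noticed for eccentric bound orbits \cite{vdM}, is what limited the accuracy of the scatter angle in Ref.~\cite{WB}. Third, the integrals that normalize the modes converge only conditionally. Integration by parts \cite{WB}, or a redefinition of the master variable \cite{Warburton}, leaves a truncation error that falls as a power of the cutoff radius.

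The closest subsequent work is that of Whittall, Barack and Long \cite{Gegenbauer}, who abandon EHS and re-project the truncated Fourier integral of the inhomogeneous modes onto Gegenbauer polynomials. They reconstruct individual $\ell m$ modes on both sides of the orbit and at large radius. For a given mode, on a given time interval where the field is analytic, the procedure converges exponentially if the degree and weight of the polynomials are scaled with the frequency cutoff. In practice these parameters have to be tuned. The exterior interval also shrinks to a point at periapsis, and we know of no error estimate for the procedure that is uniform in $\ell$ and $r_p$. Other recent approaches work in the time domain \cite{Vaswani,Balsells}, or extend effective sources across the libration region of a bound orbit \cite{LW,Lu}.

Here we show that all three limitations can be removed while keeping homogeneous modes and an ordinary Fourier integral. The radial Green function has two analytic branches. Variation of parameters switches abruptly between them at the field point, while EHS uses one branch throughout. In the time domain, the difference between the branches is supported at \textit{spacelike} separations. Since the worldline is timelike, the switch can be made in any smooth manner without affecting the field at the particle. We call the resulting modes \textit{blended} homogeneous solutions. With $\lambda:=\ell+1$, and a suitable blend centered on the particle's radius $r_0$, we establish the following.
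\begin{enumerate}
\item The Fourier integral of the blended modes gives the retarded field at the particle, and the two-sided average of its derivatives, exactly. Each one-sided limit follows by adding a known local term. This holds at every point of the orbit, including periapsis [Eqs.~\eqref{eq:value}--\eqref{eq:dt}].
\item In units of the source amplitude, the integral of the absolute value of the modes is $O[\lambda^3\log^2(r_0/M)]$, where $M$ is the black hole's mass. There is a similar bound for the derivatives. For standard EHS, the same integral grows at least as fast as $\lambda^{-2}(r_0/\rmin)^{\ell-1/2}$ [Eqs.~\eqref{eq:L1} and \eqref{eq:lower}].
\item An accuracy $\epsilon$ requires only frequencies $M|\omega|=O(\lambda+\Lambda+\lambda\sqrt{\Lambda}\,M/r_0)$, where $\Lambda=\log[\lambda r_0/(M\epsilon)]$. The normalization integrals can be truncated with exponentially small error [Eqs.~\eqref{eq:bandwidth} and \eqref{eq:truncation}].
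\end{enumerate}
The implied constants depend only on the geodesic. Along the way we obtain a proof of the standard EHS prescription that does not need the analyticity of the retarded field, which was an assumption in Ref.~\cite{BOS}.

Several of our tools are classical. The support property is the transformation-operator representation of Sturm--Liouville theory \cite{Marchenko}, and its role resembles that of spacelike support in the Detweiler--Whiting singular field \cite{DW}. Splitting a Green function with an error function goes back to Ewald \cite{Ewald}, and contour rotation is a standard treatment for oscillatory integrals \cite{HV}. To our knowledge, the blended representation and the estimates for it are new.

The paper is organized as follows. Section~\ref{sec:model} sets up the model. In Sec.~\ref{sec:blend} we define the blended solutions and relate them to the retarded field. Section~\ref{sec:convergence} establishes the convergence of the normalization and Fourier integrals. In Sec.~\ref{sec:cancellation} we bound the cancellation, compare with standard EHS, and treat bound orbits. Section~\ref{sec:discussion} describes what remains to be done. Two technical estimates are proved in the appendices.

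We set $G=c=1$ and use Schwarzschild coordinates $(t,r,\theta,\vf)$, with $f:=1-2M/r$ and tortoise coordinate $x:=r+2M\log(r/2M-1)$. An overdot denotes $d/dt$, and a prime on a function denotes $d/dx$. We write $A\lesssim B$ if $A/B$ is bounded above by a constant that may depend on the geodesic, but not on $\ell$, $m$, $\omega$ or the position along the orbit. We write $A\asymp B$ if also $B\lesssim A$. The symbols $c_0,c_1,\ldots$ denote positive constants of the same kind.

\section{Scalar-charge model}\label{sec:model}

\subsection{Scattering geodesics}

A charge $q$ moves on an equatorial geodesic with specific energy $E>1$ and specific angular momentum $L$, so that
\begin{equation}\label{eq:geodesic}
\dot x_p^2=1-\frac{f(r_p)}{E^2}\left(1+\frac{L^2}{r_p^2}\right),\qquad
\dot\vf_p=\frac{Lf(r_p)}{Er_p^2}.
\end{equation}
We take $L$ above the threshold for capture and place the periapsis at $t=0$. Every such orbit has $\rmin>3M$ and a nonzero speed at infinity. Hence
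\begin{equation}\label{eq:timelike}
|\dot x_p|\le w:=\left(1-\frac{1}{3E^2}\right)^{1/2}<1,\qquad r_p(t)\asymp M+|t|.
\end{equation}

\subsection{Mode decomposition}

We expand the massless, minimally coupled field as $\Phi=r^{-1}\sum_{\ell m}\psi_{\ell m}(t,x)Y_{\ell m}(\theta,\vf)$, and usually omit the labels $\ell m$. Each mode obeys \cite{WB}
\begin{equation}\label{eq:wave}
(\partial_t^2-\partial_x^2+V)\psi=\sigma(t)\,\delta(x-x_p(t)),\qquad
V=f\left[\frac{\ell(\ell+1)}{r^2}+\frac{2M}{r^3}\right],
\end{equation}
with
\begin{equation}
\sigma(t)=\ql\,\frac{f(r_p)}{r_p}\,e^{-im\vf_p},\qquad \ql:=\frac{4\pi q}{E}\,Y_{\ell m}(\pi/2,0).
\end{equation}
Our Fourier convention is $\psi=\int d\omega\,e^{-i\omega t}\psi_\omega$. For real $\omega\ne0$, let $\psi^\pm_\omega$ be the solutions of
\begin{equation}\label{eq:ode}
u''=(V-\omega^2)u
\end{equation}
that behave as $e^{\pm i\omega x}$ for $x\to\pm\infty$. We define $W:=\psi_\omega^+\psi_\omega^{-\prime}-\psi_\omega^-\psi_\omega^{+\prime}$, which is minus the Wronskian used in Ref.~\cite{WB}. The retarded Green function is
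\begin{equation}\label{eq:G}
G_\omega(x,x')=\Theta(x'-x)\,G^-_\omega(x,x')+[1-\Theta(x'-x)]\,G^+_\omega(x,x'),\qquad
G^\pm_\omega(x,x'):=\frac{\psi^\pm_\omega(x)\psi^\mp_\omega(x')}{W},
\end{equation}
where we take $\Theta(0)=1$. The physical modes are
\begin{equation}\label{eq:physical}
\psi_\omega(x)=\frac1{2\pi}\int_{-\infty}^\infty dt\,\sigma(t)\,e^{i\omega t}\,G_\omega(x,x_p(t)).
\end{equation}
This is the variation-of-parameters formula of Ref.~\cite{WB}. We will see that the integral converges for $\omega\ne0$, and that it is at most logarithmically singular as $\omega\to0$. The retarded field $\psi$ is its inverse Fourier transform.

\subsection{Mode-sum regularization and EHS}

Let $F^\ell_{\alpha\pm}$ be the limit of $q\sum_m\nabla_\alpha(\psi_{\ell m}Y_{\ell m}/r)$ at the particle, taken from $x\gtrless x_p$. The self-force is given by the mode sum \cite{BO}
\begin{equation}\label{eq:modesum}
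F^{\rm self}_\alpha=\sum_{\ell}\left[F^\ell_{\alpha\pm}\mp(\ell+\tfrac12)A_\alpha-B_\alpha\right]
=\sum_\ell\left[\tfrac12(F^\ell_{\alpha+}+F^\ell_{\alpha-})-B_\alpha\right],
\end{equation}
where $A_\alpha$ and $B_\alpha$ are known regularization parameters. The required inputs are therefore $\psi$, $\partial_t\psi$ and $\partial_x\psi$ at the particle. The interior EHS method obtains them by replacing $G_\omega$ with $G_\omega^-$ in Eq.~\eqref{eq:physical}. The low-frequency growth of $\psi^-_\omega(x)$ between $\rmin$ and the field point is the source of the cancellation problem.

\section{Blended homogeneous solutions}\label{sec:blend}

\subsection{Definition}

Let $h(x)$ be any smooth function, independent of $\omega$, such that $1-h$ decays faster than every power of $1/r$ at infinity. We replace $\Theta(x'-x)$ in Eq.~\eqref{eq:G} with $h(x')$. The resulting \textit{blended modes} are
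\begin{equation}\label{eq:blended}
\psi^h_\omega(x):=C^-_\omega\psi^-_\omega(x)+C^+_\omega\psi^+_\omega(x),
\end{equation}
with
\begin{align}
C^-_\omega&:=\frac{1}{2\pi W}\int_{-\infty}^\infty dt\,\sigma(t)\,e^{i\omega t}\,h(x_p)\,\psi^+_\omega(x_p),\label{eq:Cminus}\\
C^+_\omega&:=\frac{1}{2\pi W}\int_{-\infty}^\infty dt\,\sigma(t)\,e^{i\omega t}\,[1-h(x_p)]\,\psi^-_\omega(x_p).\label{eq:Cplus}
\end{align}
These coefficients are constants, so $\psi^h_\omega$ is a homogeneous solution. We denote its inverse Fourier transform by $\psi^h(t,x)$. The interior EHS is the special case $h\equiv1$.

The choice we advocate is
\begin{equation}\label{eq:h}
h=\tfrac12\erfc\left[\lambda(\xi_0-\xi)\right],\qquad \xi:=\operatorname{arccosh}(r/M-1),\qquad\lambda=\ell+1.
\end{equation}
Here $r_0\ge\rmin$ is a chosen radius, and $x_0$ and $\xi_0$ are the corresponding values of $x$ and $\xi$. The variable $\xi$ is essentially $\log r$. It satisfies
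\begin{equation}\label{eq:xi}
\xi'=\sqrt f/r,\qquad |\log(r/r_0)|\le|\xi-\xi_0|.
\end{equation}
For this $h$, Sec.~\ref{sec:convergence} will show, independently of the rest of the present section, that $\psi^h_\omega$ is integrable in $\omega$ and decays exponentially, locally uniformly in $r\ge3M$. The field $\psi^h$ is then a smooth solution of the homogeneous wave equation.

We will find that, at every point of the worldline,
\begin{align}
\psi&=\psi^h,\label{eq:value}\\
(\partial_x\psi)_\pm&=\partial_x\psi^h-\left(h-\tfrac12\pm\tfrac12\right)J,\label{eq:dx}\\
(\partial_t\psi)_\pm&=\partial_t\psi^h+\left(h-\tfrac12\pm\tfrac12\right)\dot x_pJ,\label{eq:dt}
\end{align}
where $h$ is evaluated at the particle and $J:=\sigma/(1-\dot x_p^2)$. No approximation is involved in these relations. The next two subsections derive them.

\subsection{Spacelike support of the difference}

The blended and physical kernels differ by $[h(x')-\Theta(x'-x)]K_\omega(x,x')$, where
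\begin{equation}
K_\omega:=G^-_\omega-G^+_\omega.
\end{equation}
As a function of $x$, $K_\omega$ is the solution of Eq.~\eqref{eq:ode} with $K_\omega=0$ and $\partial_xK_\omega=1$ at $x=x'$. It is thus independent of the boundary conditions, and is defined for $\omega=0$ too. It has the representation
\begin{equation}\label{eq:Krep}
K_\omega(x,x')=\sgn(x-x')\int_{-d}^{d}dt\,e^{i\omega t}R(t;x,x'),\qquad d:=|x-x'|,
\end{equation}
where $R$ is smooth and positive, and equals $1/2$ at $t=\pm d$.

To see this, set $\nu_\pm:=(d\pm t)/2$ and let $R$ solve
\begin{equation}
R(\nu_+,\nu_-)=\frac12+\int_0^{\nu_+}\!d\tilde\nu_+\int_0^{\nu_-}\!d\tilde\nu_-\,
V\big(x'+\sgn(x-x')(\tilde\nu_++\tilde\nu_-)\big)\,R(\tilde\nu_+,\tilde\nu_-).
\end{equation}
Iteration converges because $V$ is bounded. The solution is smooth in $(\nu_+,\nu_-,x')$ up to the boundary, for either sign of $x-x'$, and it is positive because $V>0$. It satisfies $(\partial_d^2-\partial_t^2)R=VR$. Let $F(d)$ denote the integral in Eq.~\eqref{eq:Krep}. Differentiating twice, and integrating twice by parts in $t$, we obtain
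\begin{equation}
\frac{d^2F}{dd^2}-(V-\omega^2)F=e^{i\omega d}(\partial_d+\partial_t)R\big|_{t=d}+e^{-i\omega d}(\partial_d-\partial_t)R\big|_{t=-d}.
\end{equation}
The right-hand side vanishes, since $R$ is constant along $t=\pm d$. At $d=0$, $F$ vanishes and has unit derivative. Equation~\eqref{eq:Krep} now follows from uniqueness for Eq.~\eqref{eq:ode}.

It follows that $\psi^h_\omega-\psi_\omega$ is the Fourier transform of
\begin{equation}\label{eq:Delta0}
\Delta(t,x):=\int_{|t-t'|<|x-x_p(t')|}\!\!dt'\,\sigma(t')\,[h(x_p)-\Theta(x_p-x)]\sgn(x-x_p)\,R(t-t';x,x_p),
\end{equation}
in which $x_p$ stands for $x_p(t')$. The $t$ and $t'$ integrals may be exchanged because they converge absolutely. Indeed, $\int R\,dt=|K_0|$ grows only as a power of $r_p$ [see Eq.~\eqref{eq:gronwall}], while $1-h$ decays faster than any power.

\subsection{The field at the particle}

By Eq.~\eqref{eq:timelike}, the integration domain in Eq.~\eqref{eq:Delta0} is a finite interval $t_-<t'<t_+$. Its endpoints are the times at which the radial light rays through $(t,x)$ meet the worldline. For $t'$ in this interval,
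\begin{equation}
|x_p(t')-x_p(t)|\le w|t-t'|<|x-x_p(t')|,
\end{equation}
so $x-x_p(t')$ has the same sign as $z:=x-x_p(t)$. We arrive at the exact relation
\begin{equation}\label{eq:Delta}
\psi^h(t,x)-\psi(t,x)=\int_{t_-}^{t_+}dt'\,\sigma(t')\,R(t-t';x,x_p(t'))\times
\begin{cases}h(x_p(t')),&z>0,\\ 1-h(x_p(t')),&z<0.\end{cases}
\end{equation}
For $h\equiv1$ the right-hand side vanishes throughout the interior of the orbit. This proves the standard EHS prescription, and the proof does not use analyticity.

For general $h$, the endpoints $t_\pm$ are smooth up to the worldline from either side, by the implicit function theorem. The same is therefore true of $\Delta$. Near the worldline,
\begin{equation}
t_+-t_-=\frac{|z|}{1+\dot x_p}+\frac{|z|}{1-\dot x_p}+O(z^2)=\frac{2|z|}{1-\dot x_p^2}+O(z^2),
\end{equation}
and $R=\frac12+O(z)$. Hence $\Delta=hJz+O(z^2)$ for $z>0$, and $\Delta=(h-1)Jz+O(z^2)$ for $z<0$. Differentiating $\psi=\psi^h-\Delta$ gives Eqs.~\eqref{eq:value}--\eqref{eq:dt}.

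If we center the blend \eqref{eq:h} on the particle, then $h=1/2$ there, and the derivatives of $\psi^h$ are the two-sided averages. The mode sum \eqref{eq:modesum} becomes
\begin{equation}\label{eq:force}
F_\alpha^{\rm self}=\sum_\ell\Big[q\sum_m\nabla_\alpha\big(\psi^h_{\ell m}Y_{\ell m}/r\big)\Big|_{x_p}-B_\alpha\Big]\qquad(r_0=r_p),
\end{equation}
with $r_0$ held fixed during differentiation.

As a check, we can sum the jumps implied by Eqs.~\eqref{eq:dx} and \eqref{eq:dt} over $m$. Using $\sum_m|Y_{\ell m}|^2=(2\ell+1)/4\pi$ and Eq.~\eqref{eq:geodesic}, we find $F^\ell_{\alpha+}-F^\ell_{\alpha-}=(2\ell+1)A_\alpha$, with
\begin{equation}
A_t=\frac{q^2E\,\dot x_p}{r_p^2+L^2},\qquad A_r=-\frac{q^2E}{f(r_p)(r_p^2+L^2)}.
\end{equation}
These are the known regularization parameters \cite{BO}.

\subsection{A solvable example}

The mechanism can be seen in closed form in a toy problem. Take $V=\mu^2$ and $\sigma$ constant, $x_p=vt$ with $0<v<1$, and $h=\frac12\erfc(-x/a)$. The homogeneous solutions are $e^{\mp px}$ with $p=\sqrt{\mu^2-(\omega+i0)^2}$. The normalization integrals (Abel-summed when $|\omega|>\mu$) give
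\begin{equation}
\psi^h_\omega(0)=\frac{\sigma}{4\pi vp}\sum_\pm\frac{e^{a^2b_\pm^2/4}}{b_\pm},\qquad b_\pm:=p\pm\frac{i\omega}{v}.
\end{equation}
For $a=0$ this is the physical mode, which decays as $\omega^{-2}$. For $a>0$ the decay is Gaussian, and the price is an amplification by $e^{a^2\mu^2/4}$ at $\omega=0$. This is harmless if $a\sim1/\mu$, which is the scaling adopted in Eq.~\eqref{eq:h}.

The derivative of $\int\psi^h_\omega(0)\,d\omega$ with respect to $a^2$ is proportional to $\sum_\pm\int e^{-a^2y_\pm^2/4}\,dy_\pm$, where $y_\pm:=\omega\mp ip/v$. At large frequency $y_\pm\simeq(1\mp1/v)\omega$. Because $v<1$, the two Gaussian integrals run in opposite directions and cancel. The Fourier integral therefore equals the exact field $\sigma/(2\mu\sqrt{1-v^2})$ for every $a$, as Eq.~\eqref{eq:value} requires.

\section{Convergence of the normalization and Fourier integrals}\label{sec:convergence}

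We now adopt the blend \eqref{eq:h}. Solutions of Eq.~\eqref{eq:ode} will be measured in $r\ge3M$ with the norm
\begin{equation}
\|u\|_x:=\left(k^2|u|^2+|u'|^2\right)^{1/2},\qquad k(x):=\left(\omega^2+\frac{\lambda^2f}{r^2}\right)^{1/2}.
\end{equation}
In this region $k$ is decreasing and $k\asymp|\omega|+\lambda/r$. The norm controls $\omega u$, $u'$ and $mu/r$, and hence all components of the force.

The main estimate of this section is that, for all $\ell$, $m$, $r_0\ge\rmin$ and real $\omega\ne0$,
\begin{equation}\label{eq:main}
\|C^\pm_\omega\psi^\pm_\omega\|_{x_0}\lesssim|\ql|\,\lambda^3\log\left(\frac{r_0}{M}+\frac{\lambda}{M|\omega|}\right)\times
\begin{cases}1,&|\omega|<\Omega_0,\\[2pt]
\exp\left[-c_0\min\left(M|\omega|,\,\omega^2r_0^2/\lambda^2\right)\right],&|\omega|\ge\Omega_0,\end{cases}
\end{equation}
where $\Omega_0\asymp\lambda/M$. It holds for the two terms of Eq.~\eqref{eq:blended} separately, so it does not rely on any cancellation between them. We prove it for $\omega>0$. The case $\omega<0$ follows by complex conjugation and $m\to-m$.

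\subsection{Size of the unphysical part}

Write $\tilde V:=\lambda^2f/r^2$. For $r\ge3M$ we have $0<V\le\tilde V$, $\tilde V^{1/2}=\lambda\xi'$, and $|\tilde V'|\le2\tilde Vf/r\le2\tilde V\xi'$. Any solution of Eq.~\eqref{eq:ode} therefore satisfies
\begin{equation}
\left|\frac{d}{dx}\|u\|_x^2\right|=\left|\tilde V'|u|^2+2(\tilde V+V)\,{\rm Re}(\bar uu')\right|\le2(\lambda+1)\,\xi'\,\|u\|_x^2.
\end{equation}
Integrating between any two points $x_1$ and $x_2$ of this region, we get
\begin{equation}\label{eq:gronwall}
\|u\|_{x_2}\le e^{(\lambda+1)|\xi_2-\xi_1|}\|u\|_{x_1}.
\end{equation}

Consider a source point $x_1$, and let $s:=\lambda|\xi_1-\xi_0|$. The initial data for $K_\omega$ give $\|K_\omega(\cdot,x_1)\|_{x_0}\le e^{2s}$. At the same time, $|h(x_1)-\Theta(x_1-x_0)|=\frac12\erfc s\le\frac12e^{-s^2}$. Hence
\begin{equation}\label{eq:explicit}
\big|h(x_1)-\Theta(x_1-x_0)\big|\,\|K_\omega(\cdot,x_1)\|_{x_0}\le\tfrac12e^{2s-s^2}\le\frac e2 .
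\end{equation}
The unphysical part of the blended kernel is thus bounded by $e/2\approx1.36$, for every $\ell$, every real $\omega$, and every pair of radii. For comparison, the derivative of the physical Green function has a unit jump at the source. The Gaussian tail of the blend has overcome the exponential growth of the extended solutions.

\subsection{The integrand at complex time}

To obtain decay we move the integrals \eqref{eq:Cminus} and \eqref{eq:Cplus} into the upper half of the $t$ plane. For real $t_1$, let $r_1$, $x_1$ and $\xi_1$ denote the particle's position, and let $\gamma:=(1-w)/4$. We need two estimates.

The first is proved in Appendix~\ref{app:complex}. There is a constant $\kappa>0$ such that the worldline continues analytically to $t=t_1+iy$ for $0\le y\le\kappa r_1$. There the shift $\zeta:=\xi(r_p(t))-\xi_1$ obeys $|\zeta|\le1/4$ and $|\zeta|\lesssim y/r_1$, and every solution $u$ of Eq.~\eqref{eq:ode} obeys
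\begin{equation}\label{eq:vertical}
\left|\sigma(t)e^{i\omega t}u(x_p(t))\right|\lesssim\frac{|\ql|}{r_1}\,\frac{\|u\|_{x_1}}{k(x_1)}\,
\exp\left[-\left(3\gamma\omega-\frac{c_1\lambda}{r_1}\right)y\right].
\end{equation}
The second is proved in Appendix~\ref{app:green}. For $x\le x'$, both in the region $r\ge3M$,
\begin{equation}\label{eq:green}
\|\psi^-_\omega\|_x\,\|\psi^+_\omega\|_{x'}\lesssim\lambda^3\,k(x')\,|W|.
\end{equation}

For a kernel $F(x,x')$ that solves Eq.~\eqref{eq:ode} in both arguments, define
\begin{equation}
N[F]^2:=\|F(\cdot,x_1)\|_{x_0}^2+k(x_1)^{-2}\,\|\partial_{x'}F(\cdot,x_1)\|^2_{x_0}.
\end{equation}
We apply Eq.~\eqref{eq:vertical} to $u=k(x_0)F(x_0,\cdot)$ and to $u=\partial_xF(x_0,\cdot)$. This shows that $\|\sigma e^{i\omega t}F(\cdot,x_p(t))\|_{x_0}$ obeys the same bound, with $N[F]$ in place of $\|u\|_{x_1}/k(x_1)$. Equation~\eqref{eq:green} and the monotonicity of $k$ give
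\begin{equation}
N[G^-_\omega]\lesssim\lambda^3\quad(x_1\ge x_0),\qquad N[G^+_\omega]\lesssim\lambda^3\quad(x_1<x_0).
\end{equation}
The solution $\partial_{x'}K_\omega(\cdot,x_1)$ has value $-1$ and zero derivative at $x_1$, so Eq.~\eqref{eq:gronwall} gives $N[K_\omega]\le\sqrt2\,e^{2s}$.

Next we estimate the blend. Let $\delta h:=h(x_p(t))-\Theta(x_1-x_0)$, so that $|\delta h|=\frac12|\erfc(s\pm\lambda\zeta)|$. For real $p$ we have $|e^{-(p\pm\lambda\zeta)^2}|\le e^{-p^2/2+3\lambda^2|\zeta|^2}$. Integration over $p\ge s$ then yields
\begin{equation}\label{eq:dh}
|\delta h|\le e^{-s^2/2+3\lambda^2|\zeta|^2},\qquad e^{2s}|\delta h|\le e^4\,e^{-s^2/4+3\lambda^2|\zeta|^2}.
\end{equation}
If $|\xi_1-\xi_0|\ge1$, the last exponent is negative, because $s\ge\lambda$ and $|\zeta|\le1/4$. If $|\xi_1-\xi_0|<1$, then $r_1\ge r_0/e$, and the exponent is at most $c_2\lambda^2y^2/r_0^2$.

The integrands of $2\pi C^-_\omega\psi^-_\omega$ and $2\pi C^+_\omega\psi^+_\omega$ are $I^-:=\sigma e^{i\omega t}hG^-_\omega$ and $I^+:=\sigma e^{i\omega t}(1-h)G^+_\omega$. Each can be written in terms of $K_\omega$ and the physical branch:
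\begin{align}
hG^-_\omega&=(1+\delta h)G^-_\omega,&(1-h)G^+_\omega&=-\delta h\,(G^-_\omega-K_\omega)&&(x_1\ge x_0),\nonumber\\
hG^-_\omega&=\delta h\,(G^+_\omega+K_\omega),&(1-h)G^+_\omega&=(1-\delta h)G^+_\omega&&(x_1<x_0).
\end{align}
Combining these estimates, we obtain
\begin{equation}\label{eq:master}
\|I^\pm(t_1+iy)\|_{x_0}\lesssim\frac{|\ql|\lambda^3}{r_1}
\exp\left[-\left(3\gamma\omega-\frac{c_1\lambda}{r_1}\right)y+\vartheta\,\frac{c_2\lambda^2y^2}{r_0^2}\right],
\end{equation}
where $\vartheta=1$ if $|\xi_1-\xi_0|<1$, and $\vartheta=0$ otherwise.

\subsection{Normalization integrals}

Set $T:=c_3(r_0+\lambda/\omega)$. By Eqs.~\eqref{eq:timelike} and \eqref{eq:xi}, we can choose $c_3$ so large that $|t_1|\ge T$ implies both $\xi_1\ge\xi_0+1$ and $c_1\lambda/r_1\le\gamma\omega$. We also fix $0<\beta\le1$ such that $\beta(M+|t_1|)\le\kappa r_1$ for all $t_1$. Our contour is
\begin{equation}\label{eq:contour}
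\Gamma:\quad y=\eta+\beta\max(0,|t_1|-T),\qquad 0\le\eta\le\beta M.
\end{equation}
It consists of a horizontal segment and two rays, and it lies in the domain of Eq.~\eqref{eq:master}. The vertical segments joining $\Gamma$ to the real axis contribute $O(1/|t_1|)$ as $|t_1|\to\infty$. Thus the integrals \eqref{eq:Cminus} and \eqref{eq:Cplus} converge, and they equal the corresponding integrals along $\Gamma$.

We now define $\Omega_0:=c_1\lambda/(\gamma\rmin)$ and choose
\begin{equation}\label{eq:eta}
\eta=0\quad(\omega<\Omega_0),\qquad
\eta=\min\left(\beta M,\frac{\gamma\omega r_0^2}{c_2\lambda^2}\right)\quad(\omega\ge\Omega_0).
\end{equation}
In both cases $c_1\lambda/r_1\le\gamma\omega$ wherever $y>0$ on $\Gamma$. The term proportional to $\vartheta$ in Eq.~\eqref{eq:master} occurs only on the horizontal segment, where it is at most $\gamma\omega\eta$. Everywhere on $\Gamma$ we therefore have
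\begin{equation}\label{eq:onGamma}
\|I^\pm\|_{x_0}\lesssim|\ql|\,\lambda^3\,\frac{e^{-\gamma\omega y}}{M+|t_1|}.
\end{equation}
After factoring out $|\ql|\lambda^3e^{-\gamma\omega\eta}$, the horizontal segment contributes $\lesssim\log(2+T/M)$ to the integral. The rays contribute $\lesssim1/(\omega T)\lesssim1$. This proves Eq.~\eqref{eq:main}.

Equation~\eqref{eq:onGamma} bounds the absolute value of the integrand, so no exponential cancellation is hidden in the orbital integrals either. It also shows that cutting $\Gamma$ off at $|t_1|=T+S$ changes $C^\pm_\omega\psi^\pm_\omega$ by
\begin{equation}\label{eq:truncation}
\|\text{error}\|_{x_0}\lesssim|\ql|\,\lambda^3\,e^{-\beta\gamma|\omega|S}.
\end{equation}
The truncation error is exponentially small, and neither tail expansions nor integration by parts is needed.

The same argument, with $\eta=0$ at all frequencies, applies to the physical modes \eqref{eq:physical}, whose kernel is $G_\omega^-$ on the rays. They converge and obey the first line of Eq.~\eqref{eq:main} for all $\omega\ne0$, as anticipated in Sec.~\ref{sec:model}.\footnote{This bound is unaffected if $\sigma$ is multiplied by $e^{-\varepsilon t^2}$, which has modulus at most $1$ on the contour. By dominated convergence, $\psi$ is the distributional limit of the retarded fields of such adiabatically switched sources.}

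\subsection{Fourier integral}

For $\Omega\ge\Omega_0$, integration of Eq.~\eqref{eq:main} gives
\begin{equation}
\int_{|\omega|>\Omega}\|\psi^h_\omega\|_{x_0}\,d\omega\lesssim|\ql|\,\lambda^3\log\left(\frac{r_0}M\right)
\left[\frac1Me^{-c_0M\Omega}+\frac{\lambda}{r_0}e^{-c_0\Omega^2r_0^2/\lambda^2}\right].
\end{equation}
A natural scale for the field derivatives at the particle is their jump, $|J|\asymp|\ql|/r_0$. Given $0<\epsilon<1$, the truncation error is below $\epsilon|\ql|/r_0$ provided that
\begin{equation}\label{eq:bandwidth}
\Omega\ge c_4\left(\frac{\lambda+\Lambda}{M}+\frac{\lambda\sqrt\Lambda}{r_0}\right),\qquad
\Lambda:=\log\frac{\lambda r_0}{M\epsilon},
\end{equation}
with $c_4$ sufficiently large. The required bandwidth is linear in $\ell$, and grows only logarithmically with the radius and the inverse tolerance. It does not degenerate as $r_0\to\rmin$.

Equation~\eqref{eq:gronwall} transfers all these bounds from $x_0$ to any other point of $r\ge3M$, with a factor that is independent of $\omega$. This establishes the smoothness of $\psi^h$ used in Sec.~\ref{sec:blend}. For $|\xi-\xi_0|\le1/\lambda$ the factor is at most $e^2$. One set of coefficients $C^\pm_\omega$ therefore serves this whole range of radii, on both legs of the orbit, through Eqs.~\eqref{eq:value}--\eqref{eq:dt}. Covering the orbit out to a radius $r_{\rm max}$ takes $O[\lambda\log(r_{\rm max}/M)]$ blends, all built from the same functions $\psi_\omega^\pm$.

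\section{Cancellation problem}\label{sec:cancellation}

\subsection{Blended solutions}

If each frequency mode carries a relative error $\epsilon$, the reconstructed field has an error of at most $\epsilon$ times the $L^1$ norm of the Fourier integrand. This norm is the numerator of the degree of cancellation introduced in Ref.~\cite{WB}. From Eq.~\eqref{eq:main} we find
\begin{equation}\label{eq:L1}
\int_{-\infty}^\infty|\psi^h_\omega(x_0)|\,d\omega\lesssim|\ql|\,\lambda^3\log^2\frac{r_0}{M},\qquad
\int_{-\infty}^\infty\|\psi^h_\omega\|_{x_0}\,d\omega\lesssim\frac{|\ql|}{M}\,\lambda^4\log\frac{r_0}{M}.
\end{equation}
The second bound is a direct integration. For the first we use $|\psi^h_\omega|\le\|\psi^h_\omega\|_{x_0}/k(x_0)$. With $|\omega|=\lambda z/r_0$, the range $|\omega|<\Omega_0$ then contributes $|\ql|\lambda^3$ times
\begin{equation}
\int_0^{\Omega_0r_0/\lambda}\frac{dz}{1+z}\,\log\left[\frac{r_0}{M}\left(1+\frac1z\right)\right]\lesssim\log^2\frac{r_0}{M}.
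\end{equation}
In the remaining range $1/k\lesssim M/\lambda$, and the contribution is $\lesssim|\ql|\lambda^3\log(r_0/M)$.

Relative to the source scales $|\ql|$ and $|J|$, the number of digits that can be lost in reconstructing the field and its derivatives is thus $O[\log\lambda+\log(r_0/M)]$.

\subsection{Comparison with standard EHS}

The exponential loss of standard EHS was diagnosed in Refs.~\cite{vdM,WB} from the behavior of the static solutions. Equation~\eqref{eq:Delta} lets us turn this diagnosis into a lower bound. Take $m=0$, even $\ell\ge2$, and $r_0\ge2\rmin$, and let $t_0\asymp r_0$ be the positive time at which $r_p=r_0$.

For $h\equiv1$, the function $\Delta(t,x_0)/q_{\ell0}$ is non-negative and vanishes for $|t|>t_0$. Its Fourier transform $D_\omega$ therefore obeys $|D_\omega|\ge D_0\cos1$ for $|\omega|\le1/t_0$, where
\begin{equation}\label{eq:D0}
D_0=\frac1{2\pi}\int_{-t_0}^{t_0}dt\,\frac{f(r_p)}{r_p}\,K_0(x_0,x_p(t)).
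\end{equation}
The static equation \eqref{eq:ode} is a Legendre equation. In terms of $Y:=f^{1/4}r^{-1/2}u$ it reads
\begin{equation}
\frac{d^2Y}{d\xi^2}=\left[\left(\ell+\tfrac12\right)^2-\frac1{4\sinh^2\xi}\right]Y.
\end{equation}
The bracket exceeds $\ell^2$ for $r\ge3M$. Sturm comparison then gives
\begin{equation}
K_0(x_0,x_1)\ge\sqrt{r_0r_1}\,\frac{\sinh[\ell(\xi_0-\xi_1)]}{\ell}\qquad(x_1\le x_0).
\end{equation}
We keep only the range $|t|\le M/\ell$ in Eq.~\eqref{eq:D0}. There $\xi_1$ exceeds its periapsis value by at most $1/(3\ell)$, and Eq.~\eqref{eq:xi} yields $D_0\gtrsim\lambda^{-2}\sqrt{Mr_0}\,(r_0/\rmin)^\ell$.

The EHS mode is $\psi^{\rm EHS}_\omega=\psi_\omega+q_{\ell0}D_\omega$. We integrate its modulus over $|\omega|\le1/t_0$, and bound the physical mode with the first line of Eq.~\eqref{eq:main}. The result is
\begin{equation}\label{eq:lower}
\int_{-\infty}^\infty|\psi^{\rm EHS}_\omega(x_0)|\,d\omega\ge|q_{\ell0}|
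\left[\frac{c_5}{\lambda^2}\left(\frac{r_0}{\rmin}\right)^{\ell-1/2}-c_6\lambda^3\log\frac{r_0}{M}\right].
\end{equation}
The two methods reconstruct the same value of the field. Equations~\eqref{eq:L1} and \eqref{eq:lower} therefore show that, for these modes, blending reduces the degree of cancellation by a factor that is exponentially large in $\ell$.

\subsection{Bound orbits}

The construction also applies to a bound geodesic with radial period $T_r$. The frequencies are now $\omega_n=m\Omega_\vf+2\pi n/T_r$, where $\Omega_\vf$ is the mean azimuthal frequency. In Eqs.~\eqref{eq:physical}, \eqref{eq:Cminus} and \eqref{eq:Cplus}, $(2\pi)^{-1}\int dt$ is replaced with the average $\langle\cdot\rangle$ over one period. The Fourier coefficients of $\Delta$ are again the differences between the blended and physical modes, so Eqs.~\eqref{eq:value}--\eqref{eq:dt} are unchanged.

The integrands are periodic, and the contour can simply be shifted to $y=\eta$. We use Eq.~\eqref{eq:eta} with $\kappa\rmin$ in place of $\beta M$. For $\omega_n\ne0$, Eq.~\eqref{eq:master} then gives
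\begin{equation}\label{eq:bound}
\|C^\pm_n\psi^\pm_{\omega_n}\|_{x_0}\lesssim|\ql|\,\lambda^3\langle r_p^{-1}\rangle\times
\begin{cases}1,&|\omega_n|<\Omega_0,\\[2pt]
\exp\left[-c_7\min\left(\rmin|\omega_n|,\,\omega_n^2r_0^2/\lambda^2\right)\right],&|\omega_n|\ge\Omega_0.\end{cases}
\end{equation}
The constants in Eq.~\eqref{eq:master} depend on the orbit only through $w$, and for $E<1$ we may take $w=\sqrt{2/3}$. The constants in Eq.~\eqref{eq:bound}, including $\Omega_0\rmin/\lambda$, can thus be chosen the same for all bound orbits, however eccentric.

\section{Discussion}\label{sec:discussion}

The one-sidedness and the exponential cancellation encountered in Ref.~\cite{WB} both result from extending a single branch of the Green function over the entire source. Neither is intrinsic to reconstruction from homogeneous modes. Causality allows any smooth transition between the branches, and a transition of relative width $\sim1/\ell$ gives a Gaussian tail that beats the growth of the extended solutions. The outcome is the exact formula \eqref{eq:force}, together with the estimates \eqref{eq:main}, \eqref{eq:truncation} and \eqref{eq:L1}.

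Compared with Gegenbauer reconstruction \cite{Gegenbauer}, there is no re-projection, and the one function $h$ is fixed in advance. The method applies at periapsis, and it comes with error bounds that hold for all multipoles and along the whole orbit. The changes needed in an EHS code are modest: a factor of $h$ in the existing normalization integral, a second integral with the complementary factor, and, for exponential convergence of the tails, integration of the radial equation along a complex path.

Several matters remain open. We have not implemented the method, and we make no claim about its running time relative to other approaches. The normalization integrals have to be evaluated for each blend, which is a cost that standard EHS does not incur. Apart from Eq.~\eqref{eq:explicit}, we have not tracked numerical constants, and we do not expect the powers of $\lambda$ to be sharp. We have bounded the truncation of the Fourier integral, but have not analyzed its discretization.

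The natural next step is the gravitational problem, where two-sided information matters most. The support property \eqref{eq:Krep} holds for any smooth bounded potential, including the Regge--Wheeler and Zerilli potentials. The sources there contain derivatives of the delta function and behave differently at large radius, so the local terms and the estimates will need to be derived afresh. In Kerr spacetime the separation constant depends on frequency, and a further argument is required.

\appendix

\section{The worldline at complex time}\label{app:complex}

Here we derive Eq.~\eqref{eq:vertical}. With $P:=\dot x_p$ and $U:=f(1+L^2/r^2)$, the radial motion obeys
\begin{equation}
\dot r_p=fP,\qquad \dot P=-\frac{f}{2E^2}\frac{dU}{dr}.
\end{equation}
Fix a real time $t_1$, and consider the complex domain $|r-r_1|\le r_1/6$, $|P-P(t_1)|\le\gamma$. In this domain ${\rm Re}\,r\ge5M/2$, $|f|\le2$ and $|P|\le w+\gamma=1-3\gamma$. Equation~\eqref{eq:geodesic} implies $E^{-2}\le3$ and $L^2/(Er_1)^2\le3$. The right-hand sides above are therefore holomorphic, and
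\begin{equation}
|\dot r_p|\le2,\qquad |\dot P|\lesssim1/r_1,\qquad |\dot\vf_p|\lesssim1/r_1,\qquad|d\xi/dr|\lesssim1/r_1,
\end{equation}
with absolute constants.

By Cauchy's existence theorem, the solution is holomorphic and stays in this domain for $|t-t_1|<2\kappa r_1$, where $\kappa>0$ depends only on $\gamma$. In this disk $|\zeta|\lesssim|t-t_1|/r_1$, and we reduce $\kappa$ if necessary so that $|\zeta|\le1/4$. Two overlapping disks share a real interval, so these continuations agree with one another.

A solution $u$ of Eq.~\eqref{eq:ode} is continued along the worldline by the linear system
\begin{equation}
\frac{du}{dt}=Pu',\qquad\frac{du'}{dt}=P\,[V(r_p)-\omega^2]\,u.
\end{equation}
In the disk, $|V|\lesssim\lambda^2/r_1^2$. We can thus choose $\tilde k=\omega+{\rm const}\times\lambda/r_1$ such that $\tilde k\ge k(x_1)$ and $\tilde k^2\ge|V-\omega^2|$. Along $t=t_1+iy$, Gronwall's inequality gives
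\begin{equation}
\max\left(|u|,|u'|/\tilde k\right)\le\frac{\|u\|_{x_1}}{k(x_1)}\,e^{(1-3\gamma)\tilde ky}.
\end{equation}
Finally, $|e^{i\omega t}|=e^{-\omega y}$, $|f/r_p|\lesssim1/r_1$, and $\log|e^{-im\vf_p}|\lesssim\lambda y/r_1$. Multiplying these factors gives Eq.~\eqref{eq:vertical}.

\section{Bound on the Green function}\label{app:green}

Here we derive Eq.~\eqref{eq:green}. Refined $\ell$-dependent estimates for the Regge--Wheeler equation have been developed in the study of wave decay \cite{DSS}, but an elementary argument suffices for our purpose. All constants in this appendix are absolute. We take $\omega>0$, drop the label $\omega$, and define
\begin{equation}
\rho_\pm:=|\psi^\pm|,\qquad Z_\pm:=\mp\psi^{\pm\prime}/\psi^\pm,\qquad g(x):=G(x,x).
\end{equation}
Flux conservation, ${\rm Im}(\bar\psi^\pm\psi^{\pm\prime})=\pm\omega$, implies
\begin{equation}\label{eq:flux}
\rho_\pm|\psi^{\pm\prime}|\ge\omega,\qquad{\rm Im}\,Z_\pm=-\omega/\rho_\pm^2.
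\end{equation}
We also have $1/g=Z_++Z_-$. In particular, $|W|=\rho_+\rho_-|Z_++Z_-|\ge2\omega$.

The sign of $dV/dr$ is opposite to that of $\ell(\ell+1)r(r-3M)+M(3r-8M)$. Hence $V$ has a single maximum, at a point $x_{\rm pk}$ with $8M/3\le r<3M$. If $\omega^2<V(x_{\rm pk})$, let $x_a<x_{\rm pk}<x_b$ be the turning points. Otherwise let $x_a=x_b=x_{\rm pk}$.

\subsection{Homogeneous solutions}

The quantity $H:=|u'|^2+(\omega^2-V)|u|^2$ obeys $H'=-V'|u|^2$. For $u=\psi^\pm$ it tends to $2\omega^2$ as $x\to\pm\infty$. Therefore $H\le2\omega^2$ for $\psi^+$ on $x\ge x_{\rm pk}$, and for $\psi^-$ on $x\le x_{\rm pk}$. In the corresponding allowed regions, $x\ge x_b$ and $x\le x_a$, it follows that
\begin{equation}\label{eq:allowed}
|\psi^{\pm\prime}|\le\sqrt2\,\omega,\qquad\text{and}\qquad\rho_\pm\le2\ \ \text{wherever }V\le\omega^2/2.
\end{equation}

Suppose that $V=\omega^2/2$ at some point to the right of $x_b$. Its radius is at most $\sqrt2\lambda/\omega$. Since $f\ge1/4$, its distance from $x_b$ is at most $4\sqrt2\lambda/\omega$. Integrating the first bound in Eq.~\eqref{eq:allowed} over this distance, we get $\rho_+\le10\lambda$ on $x\ge x_b$.

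On the left of the peak, $V\asymp(\lambda/M)^2e^{x/2M}$. If there are turning points, then $\omega\lesssim\lambda/M$, and $V$ falls to $\omega^2/2$ within a distance $\lesssim M$ of $x_a$. In that case $\rho_-(x_a)\lesssim\lambda$.

We next show that $\rho_+^2\ge1/2$ on $x\ge x_{\rm pk}$. For $x\ge x_b$ this follows from Eqs.~\eqref{eq:flux} and \eqref{eq:allowed}. On $[x_{\rm pk},x_b]$ we have
\begin{equation}
(\rho_+^2)''=2|\psi^{+\prime}|^2+2(V-\omega^2)\rho_+^2>0,\qquad
\left(|\psi^{+\prime}|^2\right)'=(V-\omega^2)(\rho_+^2)'.
\end{equation}
Thus $\rho_+^2$ is convex there, and $|\psi^{+\prime}|$ is nondecreasing between the minimum point of $\rho_+$ and $x_b$. At the minimum, $|\psi^{+\prime}|\le\sqrt2\omega$, and Eq.~\eqref{eq:flux} again gives $\rho_+^2\ge1/2$.

Convexity and the two bounds on $\rho_+$ now imply the first of the relations
\begin{equation}\label{eq:plus}
\rho_+(x')\lesssim\lambda\,\rho_+(x)\quad(x_{\rm pk}\le x\le x'),\qquad|Z_+|\le2k.
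\end{equation}
The second follows from $|\psi^{+\prime}|^2\le2\omega^2+V\rho_+^2\le(4\omega^2+V)\rho_+^2$.

\subsection{The Green function at coincidence}

We will show that, at any point $x$ with $r\ge3M$,
\begin{equation}\label{eq:diag}
|g(x)|\lesssim\lambda^2/k(x).
\end{equation}
We first prove the weaker bound $|g|\lesssim\lambda^2/\omega$. For $x\ge x_b$ it is immediate, since $|g|\le\rho_+^2/\omega$ by Eq.~\eqref{eq:flux}. For $x<x_b$, let $u:=G(\cdot,x)$. We multiply its field equation by $\bar u$ and integrate over $[x_a,x_b]$, obtaining
\begin{equation}\label{eq:form}
Q+Z_-(x_a)|u(x_a)|^2+Z_+(x_b)|u(x_b)|^2=\bar g,\qquad
Q:=\int_{x_a}^{x_b}\left[|u'|^2+(V-\omega^2)|u|^2\right].
\end{equation}
The integrand of $Q$ is non-negative. The imaginary part of Eq.~\eqref{eq:form} gives
\begin{equation}
\omega\left(\frac{|u(x_a)|^2}{\rho_-(x_a)^2}+\frac{|u(x_b)|^2}{\rho_+(x_b)^2}\right)\le|g|.
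\end{equation}
At the turning points, $|Z_\pm|\le\sqrt2\,\omega/\rho_\pm\lesssim\lambda\omega/\rho_\pm^2$. We conclude that
\begin{equation}\label{eq:Q}
Q\lesssim\lambda|g|,\qquad|u(x_b)|^2\lesssim\lambda^2|g|/\omega.
\end{equation}
By the Cauchy--Schwarz inequality, $|g|^2\le2|u(x_b)|^2+2(x_b-x)Q$. Since $x_b-x\le3\lambda/\omega$, this gives $|g|\lesssim\lambda^2/\omega$.

Now let $\ell\ge1$. On the interval $[x,x+r]$ the radius is at most doubled, so $V\asymp\lambda^2/r^2$ there. If $\omega^2\ge V(x+r)/2$, then $k\asymp\omega$, and Eq.~\eqref{eq:diag} follows. Otherwise $k\asymp\lambda/r$, the interval lies within $[x_a,x_b]$, and $V-\omega^2\gtrsim\lambda^2/r^2$ on it. The one-dimensional Sobolev inequality on $[x,x+r/\lambda]$ then gives
\begin{equation}
|g|^2\lesssim\int_x^{x+r/\lambda}\left(\frac\lambda r|u|^2+\frac r\lambda|u'|^2\right)\lesssim\frac r\lambda\,Q\lesssim r|g|.
\end{equation}
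Hence $|g|\lesssim r\asymp\lambda/k$, which again implies Eq.~\eqref{eq:diag}.

For $\ell=0$ it remains to show that $|g|\lesssim r$. In this case $\int(1+|x|)V\,dx$ is finite, and the Volterra series for $\psi^\pm$ converge. Their kernel satisfies $|\sin(\omega d)/\omega|\le d$, so they are majorized by the series for $\omega=0$:
\begin{equation}
\rho_-\le\frac{r}{2M},\qquad\rho_+\le-\frac{r}{2M}\log f\le2\qquad(r\ge3M).
\end{equation}
By dominated convergence, $W$ is continuous in $\omega$, and the two static solutions give $W\to1/(2M)$ as $\omega\to0$. Together with $|W|\ge2\omega$, this implies $|W|\gtrsim1/M$. Thus $|g|=\rho_+\rho_-/|W|\lesssim r$, which completes the proof of Eq.~\eqref{eq:diag}.

\subsection{Separated points}

Using $Z_-=1/g-Z_+$ and Eqs.~\eqref{eq:plus} and \eqref{eq:diag}, we find
\begin{equation}
\frac{\|\psi^-\|_x\,\rho_+(x)}{|W|}\le(k+|Z_-|)|g|\le1+3k|g|\lesssim\lambda^2.
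\end{equation}
For $x'\ge x$, Eq.~\eqref{eq:plus} also gives $\|\psi^+\|_{x'}\le\sqrt5\,k(x')\rho_+(x')\lesssim\lambda\,k(x')\rho_+(x)$. Combining these two inequalities yields Eq.~\eqref{eq:green}.

\begin{thebibliography}{99}
\bibitem{Damour} T.~Damour, Phys. Rev. D \textbf{102}, 024060 (2020).
\bibitem{BL} L.~Barack and O.~Long, Phys. Rev. D \textbf{106}, 104031 (2022), arXiv:2209.03740.
\bibitem{Comparison} L.~Barack \textit{et al.}, Phys. Rev. D \textbf{108}, 024025 (2023), arXiv:2304.09200.
\bibitem{WB} C.~Whittall and L.~Barack, Frequency-domain approach to self-force in hyperbolic scattering, Phys. Rev. D \textbf{108}, 064017 (2023), arXiv:2305.09724.
\bibitem{LWB} O.~Long, C.~Whittall and L.~Barack, Phys. Rev. D \textbf{110}, 044039 (2024).
\bibitem{BOS} L.~Barack, A.~Ori and N.~Sago, Phys. Rev. D \textbf{78}, 084021 (2008), arXiv:0808.2315.
\bibitem{PMB} A.~Pound, C.~Merlin and L.~Barack, Phys. Rev. D \textbf{89}, 024009 (2014).
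\bibitem{vdM} M.~van de Meent, Phys. Rev. D \textbf{94}, 044034 (2016), arXiv:1606.06297.
\bibitem{Warburton} N.~Warburton, arXiv:2512.02274.
\bibitem{Gegenbauer} C.~Whittall, L.~Barack and O.~Long, Frequency-domain self-force calculations using Gegenbauer reconstruction, arXiv:2509.19439.
\bibitem{Vaswani} A.~Vaswani, L.~Barack, O.~Long and R.~Panosso Macedo, arXiv:2606.26339.
\bibitem{Balsells} J.~Balsells, N.~Deppe and E.~Flanagan, arXiv:2612.25644.
\bibitem{LW} B.~Leather and N.~Warburton, arXiv:2306.17221.
\bibitem{Lu} X.~Lu, Y.~Gong, B.~Zhang, C.~Zhang and W.~Zhou, arXiv:2609.02635.
\bibitem{Marchenko} V.~A.~Marchenko, \textit{Sturm--Liouville Operators and Applications} (Birkh\"auser, Basel, 1986).
\bibitem{DW} S.~Detweiler and B.~F.~Whiting, Phys. Rev. D \textbf{67}, 024025 (2003).
\bibitem{Ewald} P.~P.~Ewald, Ann. Phys. (Leipzig) \textbf{369}, 253 (1921).
\bibitem{HV} D.~Huybrechs and S.~Vandewalle, SIAM J. Numer. Anal. \textbf{44}, 1026 (2006).
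\bibitem{BO} L.~Barack and A.~Ori, Phys. Rev. D \textbf{61}, 061502 (2000); \textbf{66}, 084022 (2002).
\bibitem{DSS} R.~Donninger, W.~Schlag and A.~Soffer, Commun. Math. Phys. \textbf{309}, 51 (2012), arXiv:0911.3179.
\end{thebibliography}

\end{document}
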